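\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bA}{\mathbb A}
\newcommand{\Sp}{\mathbb S^2_+}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathscr H}
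\newcommand{\hd}{\hat d}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generic absence of contact in an Ericksen--Leslie fluid]{Global weak solutions and generic absence of contact for rigid bodies in a simplified Ericksen--Leslie fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many rigid bodies in a three-dimensional simplified Ericksen--Leslie fluid with hemisphere-valued director and strong anchoring. For one body, Brandt and Nguyen constructed weak solutions up to the first contact with the wall and continued them by a sticking law. We show that contact is exceptional. For arbitrary $C^{1,1}$ shapes there is a dense $G_\delta$ set of director data in $H^1$ for which, whatever the initial velocity, every weak solution keeps the bodies uniformly away from each other and from the wall for all time. The reason is that, for these data, every configuration with a contact has infinite elastic energy. For all data and Lipschitz shapes, we construct global weak solutions without prescribing a collision law. Examples show that contact does occur for some data, and that the generic energy barrier fails both for $C^{1,\alpha}$ shapes, $\alpha<1$, and in $W^{1,q}$, $q>2$.
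\end{abstract}
\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $u$ and a unit director $d$. We use the simplified equations of Lin \cite{Lin}. Rigid particles suspended in such a fluid feel viscous forces and, if the director is anchored at their surfaces, elastic forces. A global existence theory has to deal with the possibility that they touch each other or the container.

Brandt and Nguyen \cite[Theorem 2.3]{BN} recently treated one $C^2$ body of the same density as the fluid, with finite-energy data satisfying $d_3\ge0$. Their solution obeys Newton's laws up to the first contact time $T_{\rm col}\in(0,\infty]$, for which they give a lower bound. If $T_{\rm col}<\infty$, they attach the body permanently to the wall and solve the fluid equations in the remaining domain. Whether $T_{\rm col}$ is finite is left open.

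Our main result, Theorem~\ref{thm:main}, shows that generically it is not. For any number of $C^{1,1}$ bodies of any densities, there is a dense $G_\delta$ set of director data for which no weak solution ever reaches contact, however large the initial velocity. The distance between the solids even stays bounded below on $[0,\infty)$, and this conclusion holds on an open dense set of pairs $(u_0,d_0)$. The theorem also provides a global weak solution for all data and Lipschitz shapes, by a construction that does not stop at contact times.

The mechanism is elastic. Two $C^{1,1}$ solids can touch with finite Dirichlet energy only if their anchoring values agree, in an averaged sense, at the contact point. This is the classical logarithmic divergence between nearly touching conductors, see Keller \cite{Ke}, and it excludes contact when the anchorings have disjoint ranges. In general, however, agreement imposes only two equations on a pair of surface points, and it can survive all small smooth perturbations. We show that an arbitrarily small $H^1$ perturbation always destroys it. We first push the two anchorings onto dual grids in the target, using the averaged singular projections of Federer--Fleming \cite{FF} and Hardt--Kinderlehrer--Lin \cite{HKL}. Agreement is then confined to a set of finite length, hence of zero capacity. Near this set we make one anchoring oscillate along the grid of the other.

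On fixed domains, the Ginzburg--Landau approximation goes back to Lin and Liu \cite{LL}. Weak solutions with hemisphere-valued director are due to Lin and Wang \cite{LW}, whose compactness theorem we use. For a body in a nematic fluid, strong solutions were obtained in \cite{BBHR,BHR}, and weak solutions of a $Q$-tensor model in \cite{GRZ}. For Newtonian fluids, global weak solutions with several bodies were constructed by San Mart\'in, Starovoitov and Tucsnak \cite{SST} in two dimensions. In three dimensions they are due to Feireisl \cite{Fe}, who merges colliding bodies; see also \cite{BFRZ}. Hillairet and Takahashi showed that a ball does not reach a plane wall \cite{HT1}, while grazing contact occurs under gravity in certain containers \cite{HT2}.

Compared with \cite{BN}, the main new point is the generic absence of contact. Unlike the lubrication argument of \cite{HT1}, it needs no special geometry, and unlike the global results of \cite{BBHR,BHR}, it needs no smallness. Our existence proof borrows the viscous penalization from \cite{SST} and the extension of the director through the solids from \cite{BN}. It passes through contacts by means of Lemma~\ref{lem:interp}, which derives compactness of the velocity from test fields supported in the fluid alone. We do not remove the condition $d_3\ge0$.

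Section~\ref{sec:problem} contains the model and the results. Approximate solutions are constructed in Section~\ref{sec:GL}, and their limit is identified in Section~\ref{sec:limit}. Section~\ref{sec:contact} proves the generic absence of contact and gives the examples. Three lemmas are proved in Appendix~\ref{sec:aux}.

\section{Statement of the problem and main results}\label{sec:problem}

We write $\bD v$ for the symmetric gradient, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and $\Sp=\{y\in\R^3:|y|=1,\ y_3\ge0\}$. Hausdorff measure is denoted by $\sH^s$. Norms and inner products without subscript are those of $L^2(\Omega)$. Let $\cD$ be the space of smooth solenoidal fields with compact support in $\Omega$, and let $\cH$ and $\cV$ be its closures in $L^2$ and $H^1$. Their elements are extended by zero. For $v\in\cV$ one has $2\|\bD v\|^2=\|\nabla v\|^2=\|\curl v\|^2$.

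\subsection{The simplified Ericksen--Leslie model coupled with rigid bodies}

The container $\Omega\subset\R^3$ is a bounded Lipschitz domain. The bodies initially occupy pairwise disjoint connected Lipschitz domains $S^1,\dots,S^N\subset\Omega$, whose boundaries may touch. Put $\Gamma_0=\partial\Omega$ and $\Gamma_i=\partial S^i$.

A \emph{configuration} is a tuple $R=(R^1,\dots,R^N)$ of orientation-preserving isometries such that the sets $R^iS^i$ are pairwise disjoint and contained in $\Omega$. The set $\cQ$ of configurations is compact. With $R^0=\mathrm{id}$, define
\[
 \cS(R)=\bigcup_{i=1}^NR^iS^i,\qquad \cF(R)=\Omega\setminus\overline{\cS(R)},\qquad
 \gap(R)=\min_{0\le i<j\le N}\dist(R^i\Gamma_i,R^j\Gamma_j).
\]
Along a path $R(t)$ we write $\cS(t)$ and $\cF(t)$. The density $\rho(t)$ equals $1$ in $\cF(t)$ and a constant $\varrho_i>0$ in $R^i(t)S^i$. The symbols $\cS_0,\cF_0,\rho_0$ refer to $R=\mathrm{id}$.

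Given a constant gravity vector $g\in\R^3$, the equations in $\cF(t)$ are
\begin{equation}\label{eq:EL}
\begin{gathered}
 \partial_tu+u\cdot\nabla u=\mdiv\mathbb T+g,\qquad \mdiv u=0,\qquad
 \mathbb T=2\bD u-\pi\mathbb I-\nabla d\odot\nabla d,\\
 \partial_td+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1.
\end{gathered}
\end{equation}
Each body obeys Newton's laws under gravity and the traction of $\mathbb T$, and the fluid does not slip on any boundary. We extend $u$ into each body by its rigid velocity.

As in \cite{BN}, one map $d_0\in H^1(\Omega;\Sp)$ gives both the initial director and the anchoring, and the anchoring values are carried along by the bodies without being rotated. Thus $d(t)$, extended into the solids, belongs to $\cA(R(t),d_0)$, where
\[
 \cA(R,d_0)=\bigl\{d\in H^1(\Omega;\Sp):\ d-d_0\in H^1_0(\Omega),\ \ d\circ R^i=d_0\text{ in }S^i,\ 1\le i\le N\bigr\}.
\]
The initial velocity $u_0$ lies in $\cH_0=\{v\in\cH:\bD v=0\text{ in }\cS_0\}$. We set
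\[
 E_0=\frac12\int_\Omega\rho_0|u_0|^2+\frac12\int_{\cF_0}|\nabla d_0|^2,\qquad
 M=M(u_0,d_0)=E_0+|g|\diam(\Omega)\int_\Omega\rho_0 .
\]

\subsection{Weak solutions and statements of main results}

\begin{defn}\label{def:weak}
A \emph{global weak solution} consists of a Lipschitz path $R:[0,\infty)\to\cQ$ with $R(0)=\mathrm{id}$ and fields
\[
 u\in L^\infty(0,\infty;\cH)\cap L^2(0,\infty;\cV),\qquad
 d\in C([0,\infty);L^2(\Omega))\cap L^\infty(0,\infty;H^1(\Omega))
\]
with the following properties.
\begin{enumerate}[(i)]
\item For a.e.\ $t$, $u(t)\circ R^i(t)=\dot R^i(t)$ in $S^i$. Moreover, $d(0)=d_0$ and $d(t)\in\cA(R(t),d_0)$ for all $t$.
\item The distribution $\tau=\Delta d+|\nabla d|^2d$ on $\{(t,x):t>0,\ x\in\cF(t)\}$ is square integrable. With $\tau$ extended by zero, $\partial_td+u\cdot\nabla d=\tau$ in $(0,\infty)\times\Omega$.
\item For every solenoidal $\zeta\in C_c^\infty([0,\infty)\times\Omega;\R^3)$ with $\bD\zeta=0$ near $\{(t,x):x\in\overline{\cS(t)}\}$,
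\begin{equation}\label{eq:mom}
 \int_0^\infty\!\!\int_\Omega\Bigl[(2\bD u-\rho u\otimes u-\nabla d\odot\nabla d):\bD\zeta-\rho u\cdot\partial_t\zeta-\rho g\cdot\zeta\Bigr]=\int_\Omega\rho_0u_0\cdot\zeta(0).
\end{equation}
\item For a.e.\ $t>0$,
\begin{equation}\label{eq:energy}
 \frac12\int_\Omega\rho|u|^2(t)+\frac12\int_{\cF(t)}|\nabla d(t)|^2+\int_0^t\bigl(2\|\bD u\|^2+\|\tau\|^2\bigr)\le E_0+\int_\Omega(\rho(t)-\rho_0)\,g\cdot x .
\end{equation}
\end{enumerate}
\end{defn}

The test class is that of \cite{SST,Fe}. Since $\rho(t)$ and $\rho_0$ have the same mass, the right-hand side of \eqref{eq:energy} is at most $M$.

\begin{thm}\label{thm:main}
Let $N\ge1$, $\varrho_1,\dots,\varrho_N>0$ and $g\in\R^3$.
\begin{enumerate}[(i)]
\item For all $u_0\in\cH_0$ and $d_0\in H^1(\Omega;\Sp)$ there is a global weak solution.
\end{enumerate}
Assume in addition that $\Gamma_0,\dots,\Gamma_N$ are pairwise disjoint and of class $C^{1,1}$.
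\begin{enumerate}[(i),start=2]
\item There is a dense $G_\delta$ set $\cG\subset H^1(\Omega;\Sp)$, depending only on $\Omega,S^1,\dots,S^N$, with the following property. For each $d_0\in\cG$ and each $u_0\in\cH_0$ there is $\delta>0$ such that every global weak solution satisfies
\begin{equation}\label{eq:gap}
 \gap(R(t))\ge\delta\qquad\text{for all }t\ge0.
\end{equation}
\item The conclusion \eqref{eq:gap} holds, with $\delta$ locally uniform in the data, for all $(u_0,d_0)$ in an open dense set $\mathcal O\subset\cH_0\times H^1(\Omega;\Sp)$ containing $\cH_0\times\cG$.
\end{enumerate}
\end{thm}

The setting of \cite{BN} is $N=1$, $\varrho_1=1$, $g=0$, with disjoint $C^2$ boundaries. There, a solution as above is one in the sense of \cite[Definition 2.2]{BN} up to its first contact, since the two classes of momentum tests are equivalent by \cite[Proposition A.3]{BN}. The separation result also applies to the solutions of that paper.

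\begin{cor}\label{cor:BN}
If $(u_0,d_0)\in\mathcal O$, then $T_{\rm col}=\infty$ in \cite[Theorem 2.3]{BN}.
\end{cor}

Parts (ii) and (iii) rest on a static result. Define the elastic energy of a configuration and the \emph{contact barrier} $\cB$ by
\begin{gather*}
 \cW(R,d_0)=\inf_{d\in\cA(R,d_0)}\frac12\int_{\cF(R)}|\nabla d|^2,\\
 \cB_{ij}(d_0)=\inf\{\cW(R,d_0):R\in\cQ,\ R^i\Gamma_i\cap R^j\Gamma_j\ne\emptyset\},\qquad \cB=\min_{0\le i<j\le N}\cB_{ij},
\end{gather*}
where $\inf\emptyset=\infty$.

\begin{thm}\label{thm:barrier}
If $\Gamma_0,\dots,\Gamma_N$ are pairwise disjoint and of class $C^{1,1}$, then $\cG:=\{d_0:\cB(d_0)=\infty\}$ is a dense $G_\delta$ subset of $H^1(\Omega;\Sp)$. It contains every $d_0$ whose traces on $\Gamma_0,\dots,\Gamma_N$ have pairwise disjoint essential ranges.
\end{thm}

One would like \eqref{eq:gap} for all data, but this is false. Moreover, both regularity exponents in Theorem~\ref{thm:barrier} are sharp.

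\begin{prop}\label{prop:sharp}
Let $N=1$.
\begin{enumerate}[(i)]
\item There are a smooth $\Omega$, a ball $S^1\Subset\Omega$ and a smooth $u_0\in\cH_0$ such that, for $\varrho_1=1$, $g=0$ and $d_0\equiv e_3$, some global weak solution reaches contact in finite time.
\item For each $\alpha\in(0,1)$ there are a ball $\Omega$ and a $C^{1,\alpha}$ body $S^1\Subset\Omega$ such that $\cB(d_0)<\infty$ for every $d_0$.
\item If $\Omega=B_2$, $S^1=B_1$ and $q>2$, then $\cB<\infty$ on a nonempty open subset of $W^{1,q}(\Omega;\Sp)$.
\end{enumerate}
\end{prop}

\begin{rem}
Since $\mathcal O$ is open, for each $u_0$ the smooth $d_0$ for which \eqref{eq:gap} holds are dense in $H^1(\Omega;\Sp)$. We make no claim of genericity in stronger topologies, where Proposition~\ref{prop:sharp}(iii) shows that another mechanism would be needed. Nor do we claim that Definition~\ref{def:weak} determines the motion after a contact.
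\end{rem}

\subsection{Energy control of the distance between the solids}

\begin{lem}\label{lem:lsc}
The function $\cW$ is lower semicontinuous on $\cQ\times H^1(\Omega;\Sp)$, and each $\cB_{ij}$ is lower semicontinuous on $H^1(\Omega;\Sp)$.
\end{lem}

\begin{proof}
Let $(R_m,b_m)\to(R,b)$, and let $d_m\in\cA(R_m,b_m)$ have bounded energy in $\cF(R_m)$. We have
\[
 \int_\Omega|\nabla d_m|^2=\int_{\cF(R_m)}|\nabla d_m|^2+\int_{\cS_0}|\nabla b_m|^2 .
\]
A subsequence therefore converges weakly in $H^1$ and strongly in $L^2$, and its limit lies in $\cA(R,b)$. The last integral converges, so the first claim follows from weak lower semicontinuity of the Dirichlet integral. The second follows because $\cB_{ij}$ is an infimum over a compact subset of $\cQ$.
\end{proof}

\begin{cor}\label{cor:sep}
If $M(u_0,d_0)<\cB(d_0)$, then \eqref{eq:gap} holds with one $\delta>0$ for all global weak solutions with data in a neighborhood of $(u_0,d_0)$.
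\end{cor}

\begin{proof}
Fix $M'$ with $M(u_0,d_0)<M'<\cB(d_0)$. By Lemma~\ref{lem:lsc} and compactness of $\cQ$, there is $\delta>0$ such that $\cW(R,b)\le M'$ and $\|b-d_0\|_{H^1}\le\delta$ imply $\gap(R)\ge\delta$. For data $(v,b)$ near $(u_0,d_0)$, the energy inequality gives $\cW(R(t),b)\le M'$ for a.e.\ $t$. Since $R$ is continuous, the claim follows.
\end{proof}

\section{The Ginzburg--Landau approximation}\label{sec:GL}

One index $k\in\mathbb N$ will control both the Galerkin space and the Ginzburg--Landau parameter $\varepsilon=1/k$. Put
\[
 W_k(y)=\frac{k^2}4(1-|y|^2)_+^2,\qquad e_k(d)=\frac12|\nabla d|^2+W_k(d).
\]
Call an open set \emph{rational} if it is a finite, possibly empty, union of balls with rational centers and radii. For rational $U$, the spaces
\[
 Y_U=\{v\in\cD:\bD v=0\text{ in }U\},\qquad Z_U=\{v\in\cD:\supp v\subset U\}
\]
are separable in the $C^1$ norm. We choose increasing finite-dimensional spaces $\cV_k\subset\cD$ whose union $\cV_\infty$ contains a $C^1$-dense subset of each of these countably many spaces. In particular, $\cV_\infty$ is dense in $\cH$.

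\subsection{Semi-Galerkin approximation}

As in \cite{LL,BN}, only the velocity is discretized. The flow $X_t$ of a field $u\in C([0,T];\cV_k)$ is smooth, preserves volume, and is the identity near $\partial\Omega$. With $\bA=(\nabla X_t)^{-1}(\nabla X_t)^{-\top}$, we solve the director equation in Lagrangian variables:
\begin{equation}\label{eq:lag}
 \partial_t\hd-\mdiv(\bA\nabla\hd)=k^2(1-|\hd|^2)_+\hd\ \text{ in }\cF_0,\qquad \hd(t)-d_0\in H_0^1(\cF_0),\qquad \hd(0)=d_0.
\end{equation}
Extend $\hd$ by $d_0$ to $\Omega$, and set
\[
 d=\hd\circ X_t^{-1},\qquad \tau=(\partial_t\hd)\circ X_t^{-1},\qquad \rho=\rho_0\circ X_t^{-1}.
\]
The next lemma is proved in Appendix~\ref{app:dir}.

\begin{lem}\label{lem:dir}
Problem \eqref{eq:lag} has a unique solution in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. It satisfies $|\hd|\le1$, $\hd_3\ge0$ and, for every $t$,
\begin{equation}\label{eq:direnergy}
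 \int_{X_t\cF_0}e_k(d(t))+\int_0^t\|\tau\|^2\le\frac12\int_{\cF_0}|\nabla d_0|^2-\int_0^t\!\!\int_{X_s\cF_0}\nabla d\odot\nabla d:\bD u .
\end{equation}
On bounded subsets of $C([0,T];\cV_k)$, the map $u\mapsto\hd$ is bounded into $L^\infty(0,T;H^1)$ and Lipschitz into $L^2(0,T;H^1)$.
\end{lem}

In Eulerian variables, $d(t)-d_0\in H_0^1(\Omega)$, $\tau=0$ in $X_t\cS_0$, and
\begin{equation}\label{eq:eul}
 \partial_td+u\cdot\nabla d=\tau\ \text{ in }\Omega,\qquad \tau=\Delta d+k^2(1-|d|^2)d\ \text{ in }X_t\cF_0 .
\end{equation}
For $n\in\mathbb N$, we couple \eqref{eq:lag} with
\begin{equation}\label{eq:gal}
 \int_\Omega\rho(\partial_tu+u\cdot\nabla u-g)\cdot v+\int_\Omega(2+n\mathbf 1_{X_t\cS_0})\bD u:\bD v=\int_{X_t\cF_0}\nabla d\odot\nabla d:\bD v
\end{equation}
for all $v\in\cV_k$. The initial value $u(0)$ is the orthogonal projection of $u_0$ onto $\cV_k$ in $L^2(\rho_0\,dx)$.

\begin{prop}\label{prop:gal}
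For all $k,n,T$, this system has a unique solution on $[0,T]$. For every $t$,
\begin{equation}\label{eq:galenergy}
\begin{aligned}
 \frac12\int_\Omega\rho|u|^2(t)+\int_{X_t\cF_0}e_k(d(t))&+\int_0^t\!\!\int_\Omega\Bigl[(2+n\mathbf 1_{X_s\cS_0})|\bD u|^2+|\tau|^2\Bigr]\\
 &\le E_0+\int_\Omega(\rho(t)-\rho_0)\,g\cdot x\le M.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
After the substitution $x=X_t(y)$, all integrals in \eqref{eq:gal} are over fixed sets, and the mass matrix is uniformly positive. So \eqref{eq:gal} takes the form $\dot u=\mathcal N[u]$, where $\mathcal N[u](t)$ depends only on $u|_{[0,t]}$. On bounded subsets of $C([0,T];\cV_k)$, the map $u\mapsto X$ is Lipschitz into $C([0,T];C^1)$. By Lemma~\ref{lem:dir}, $\mathcal N$ is therefore bounded into $L^\infty(0,T;\cV_k)$ and Lipschitz into $L^2(0,T;\cV_k)$ on such sets. The contraction principle extends a solution uniquely from $[0,t_0]$ by a time step that depends on the solution only through $\sup_{[0,t_0]}\|u\|$.

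Take $v=u$ in \eqref{eq:gal}, use $\partial_t\rho+u\cdot\nabla\rho=0$, integrate in time and add \eqref{eq:direnergy}. This gives \eqref{eq:galenergy}. It bounds $u$, so finitely many steps reach $T$.
\end{proof}

\subsection{Choice of the rigidity parameter}

\begin{lem}\label{lem:rigid}
For each $k$ there are $n(k)\ge k$ and a path $R_k:[0,k]\to\cQ$ with $R_k(0)=\mathrm{id}$, Lipschitz uniformly in $k$, such that the flow of the solution with $n=n(k)$ satisfies
\[
 \|X_t-R_k^i(t)\|_{C^1(S^i)}\le1/k\qquad(0\le t\le k,\ 1\le i\le N).
\]
\end{lem}

\begin{proof}
Fix $k$ and let $n\to\infty$. By \eqref{eq:galenergy}, a subsequence of the velocities $u^n$ converges weak-$*$ in $L^\infty(0,k;\cV_k)$ to some $u^*$. Their flows $X^n$ are bounded in $W^{1,\infty}(0,k;C^2(\overline\Omega))$, and hence converge in $C([0,k];C^1(\overline\Omega))$ to the flow $X^*$ of $u^*$. Since
\[
 \int_0^k\!\!\int_{\cS_0}|(\bD u^n)\circ X^n|^2\le M/n,
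\]
we get $(\bD u^*)\circ X^*=0$ in $(0,k)\times\cS_0$. Thus $(\nabla X^*)^\top\nabla X^*=\mathbb I$ there, and $X_t^*$ coincides on the connected set $S^i$ with an isometry $R^i_k(t)$. As $X_t^*$ is an orientation-preserving diffeomorphism of $\Omega$, we have $R_k(t)\in\cQ$. Finally, $\|\dot R_k^i\|_{L^2(S^i)}\le\|u^*\|\le C\sqrt M$. Any sufficiently large $n$ in the subsequence will do.
\end{proof}

\section{The singular limit in the presence of contacts}\label{sec:limit}

In this section we prove Theorem~\ref{thm:main}(i). Let $u_k,d_k,\tau_k,\rho_k,X^k$ belong to the solution on $[0,k]$ with $n=n(k)$. Subsequences are chosen diagonally, so that all convergences hold on $[0,T]$ for every $T$.

\subsection{Rigid motion and velocity compactness}

We may assume that $R_k\to R$ uniformly on $[0,T]$, where $R$ is a Lipschitz path in $\cQ$. Then $X^k_t\to R^i(t)$ in $C^1(S^i)$, uniformly in $t\le T$. This has four consequences.
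\begin{enumerate}[(a)]
\item Each compact subset of $\{(t,x):t\ge0,\ x\in\cF(t)\}$ lies in $\{x\in X_t^k\cF_0\}$ for large $k$.
\item Each compact subset of $\{(t,x):t\ge0,\ x\in\cS(t)\}$ lies in $\{x\in X_t^k\cS_0\}$ for large $k$, by Brouwer's fixed point theorem.
\item For $p<\infty$, $\rho_k(t)\to\rho(t)$ in $L^p(\Omega)$ uniformly in $t\le T$, by (a) and (b) applied to each body.
\item If $v_k\to v$ in $L^2(\Omega)$, then $v_k\circ X_t^k\to v\circ R^i(t)$ in $L^2(S^i)$. To see this, approximate $v$ by continuous functions and use preservation of volume.
\end{enumerate}
By \eqref{eq:galenergy}, we may also assume that $u_k\rightharpoonup u$ in $L^2(0,T;\cV)$ and weak-$*$ in $L^\infty(0,T;\cH)$, and that $\tau_k\rightharpoonup\tau$ in $L^2((0,T)\times\Omega)$. On compact subsets of the solid region, (b) and \eqref{eq:galenergy} give $\bD u_k\to0$ in $L^2$ and $\tau_k=0$ for large $k$. Hence $\bD u=0$ and $\tau=0$ in $\cS(t)$.

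The following inequality holds whether or not the solids touch. Its proof is in Appendix~\ref{app:interp}.

\begin{lem}\label{lem:interp}
For $R\in\cQ$ and $\eta>0$ there are a compact set $K\subset\cS(R)$, fields $v_1,\dots,v_J\in\cV_\infty$ supported in $\cF(R)$, and a constant $C$ such that
\[
 \|v\|^2\le\eta\|\nabla v\|^2+C\|\bD v\|_{L^2(K)}^2+C\sum_{j=1}^J(v,v_j)^2\qquad\text{for all }v\in\cV.
\]
\end{lem}

\begin{prop}\label{prop:u}
We have $u_k\to u$ strongly in $L^2((0,T)\times\Omega)$.
\end{prop}

\begin{proof}
Fix $\eta>0$ and $t_0\in[0,T]$, and apply Lemma~\ref{lem:interp} to $R(t_0)$. There is an interval $I$ around $t_0$ such that $K\subset\cS(t)$ and $\supp v_j\subset\cF(t)$ for $t\in\overline I$. Then $\bD(u_k-u)\to0$ in $L^2(I\times K)$. For large $k$ we have $v_j\in\cV_k$, and (a) and \eqref{eq:gal} give
\[
 \frac{d}{dt}(u_k,v_j)=\int_\Omega(u_k\otimes u_k+\nabla d_k\odot\nabla d_k-2\bD u_k):\bD v_j+\int_\Omega g\cdot v_j\qquad\text{on }I.
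\]
The right-hand side is bounded in $L^2(I)$, so $(u_k-u,v_j)\to0$ in $L^2(I)$. Cover $[0,T]$ by finitely many such intervals, make them disjoint, and integrate the inequality of the lemma for $v=u_k-u$. This yields
\[
 \limsup_{k\to\infty}\int_0^T\|u_k-u\|^2\le\eta\limsup_{k\to\infty}\int_0^T\|\nabla(u_k-u)\|^2\le4M\eta.\qedhere
\]
\end{proof}

By (d), the identity $\partial_tX^k=u_k\circ X^k$ now gives $\dot R^i=u\circ R^i$ in $S^i$.

\subsection{Director compactness}

The maps $d_k(t)$ are bounded in $H^1(\Omega)$ uniformly in $t$ and large $k$. In the fluid this follows from \eqref{eq:galenergy}, and in the solids from $d_k\circ X_t^k=d_0$ and Lemma~\ref{lem:rigid}. By \eqref{eq:eul}, $\partial_td_k$ is bounded in $L^2(0,T;L^{3/2})$. Along a subsequence, therefore, $d_k\to d$ in $C([0,T];L^2)$, and $d_k(t)\rightharpoonup d(t)$ in $H^1$ for every $t$.

Since $\|1-|d_k(t)|^2\|\le C/k$, the limit takes values in $\Sp$. Property (d) shows that $d(t)\in\cA(R(t),d_0)$. With Proposition~\ref{prop:u}, the first equation in \eqref{eq:eul} passes to the limit, so $\partial_td+u\cdot\nabla d=\tau$.

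We use the following case of \cite[Theorem 6.1]{LW}; see also \cite[Lemma 4.3]{BN}.

\begin{lem}[Lin--Wang]\label{lem:LW}
Let $B\subset\R^3$ be a ball and let $\varepsilon_m\to0$. Suppose that $w_m\in H^1(B;\R^3)$ satisfy $|w_m|\le1$, $(w_m)_3\ge0$ and
\[
 \sup_m\int_B\Bigl[|\nabla w_m|^2+\varepsilon_m^{-2}(1-|w_m|^2)^2+\bigl|\Delta w_m+\varepsilon_m^{-2}(1-|w_m|^2)w_m\bigr|^2\Bigr]<\infty.
\]
Then $(w_m)$ is precompact in $H^1_{\rm loc}(B)$.
\end{lem}

\begin{prop}\label{prop:d}
On compact subsets of $\{(t,x):t\ge0,\ x\in\cF(t)\}$ we have $\nabla d_k\to\nabla d$ strongly in $L^2$. Moreover, $\tau=\Delta d+|\nabla d|^2d$ in the fluid region.
\end{prop}

\begin{proof}
Let $I$ be a compact interval, and let $B'\Subset B$ be balls with $\overline B\subset\cF(t)$ for $t\in I$. Fix $L>0$. For a.e.\ $t\in I$, Lemma~\ref{lem:LW} applies to every subsequence of $d_k(t)$ along which $\|\tau_k(t)\|\le L$, and the only possible limit is $d(t)$. Thus
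\[
 \mathbf 1_{\{\|\tau_k(t)\|\le L\}}\,\|\nabla d_k(t)-\nabla d(t)\|^2_{L^2(B')}\to0
\]
a.e., and in $L^1(I)$ by dominated convergence. The times at which $\|\tau_k(t)\|>L$ have measure at most $M/L^2$. Letting $L\to\infty$ proves the first claim.

The identity $d_k\times\tau_k=\mdiv(d_k\times\nabla d_k)$ passes to the limit in the fluid region. Also $d\cdot\tau=\frac12(\partial_t+u\cdot\nabla)|d|^2=0$. Test the limiting identity with $d\times\phi$, where $\phi$ is smooth and compactly supported in the fluid region. We obtain
\[
 \iint\tau\cdot\phi=-\iint\nabla d:\nabla\phi+\iint|\nabla d|^2d\cdot\phi.\qedhere
\]
\end{proof}

\subsection{Passage to the weak equations}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Only \eqref{eq:mom} and \eqref{eq:energy} remain to be checked. Let $I\subset[0,\infty)$ be a relatively open interval and $U$ a rational set with $\overline{\cS(t)}\subset U$ for $t\in I$. Consider $\zeta=\theta(t)v$ with $\theta\in C_c^1(I)$ and $v\in Y_U\cap\cV_\infty$. For large $k$, the field $v$ is admissible in \eqref{eq:gal}, and the penalization term vanishes on $\supp\theta$. Integration by parts gives \eqref{eq:mom} for $(\rho_k,u_k,d_k)$, with $u_k(0)$ in place of $u_0$. We pass to the limit using (c), Propositions~\ref{prop:u} and~\ref{prop:d}, and $u_k(0)\to u_0$.

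By the choice of $\cV_\infty$, sums of such products approximate every $\zeta\in C_c^1(I;Y_U)$ in $C^1$, so \eqref{eq:mom} holds for these fields. A partition of unity in time writes every test field of Definition~\ref{def:weak} as a finite sum of fields of this type.

Finally, along a subsequence $u_k(t)\to u(t)$ in $L^2$ for a.e.\ $t$. At such times \eqref{eq:energy} follows from \eqref{eq:galenergy} by (c) and weak lower semicontinuity. For the elastic term one uses (a) and exhausts $\cF(t)$ by compact sets.
\end{proof}

\section{Absence of contact}\label{sec:contact}

In Sections~\ref{ssec:match} and~\ref{ssec:destroy}, the surfaces $\Gamma_0,\dots,\Gamma_N$ are pairwise disjoint and of class $C^{1,1}$. Fix $i<j$ and write $\Gamma=\Gamma_i$, $\Gamma'=\Gamma_j$.

\subsection{Anchoring at a contact point}\label{ssec:match}

We say that a map $v\in H^1(\Omega;\R^m)$ \emph{matches} if there are regular $C^1$ parametrizations $\phi$ and $\phi'$ of pieces of $\Gamma$ and $\Gamma'$, defined near $0\in\R^2$, such that the traces of $v$ satisfy
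\begin{equation}\label{eq:match}
 \lim_{r\to0}\frac1{r^2}\int_{|\xi|<r}|v\circ\phi-v\circ\phi'|^2\,d\xi=0 .
\end{equation}

\begin{lem}\label{lem:match}
If $\cB_{ij}(d_0)<\infty$, then $d_0$ matches.
\end{lem}

\begin{proof}
There are $R\in\cQ$, $d\in\cA(R,d_0)$ and a point in $R^i\Gamma\cap R^j\Gamma'$. The two surfaces bound disjoint open sets, so they have the same tangent plane at this point. In coordinates $(\xi,x_3)$ centered there, they are graphs of $C^{1,1}$ functions $\gamma,\gamma'$ with $|\gamma-\gamma'|\le C|\xi|^2$. Put
\[
 \phi(\xi)=(R^i)^{-1}(\xi,\gamma(\xi)),\qquad \phi'(\xi)=(R^j)^{-1}(\xi,\gamma'(\xi)),
\]
and extend $d$ to a map in $H^1(\R^3)$. For a.e.\ $\xi$, the function $d(\xi,\cdot)$ is absolutely continuous. It takes the values $d_0(\phi(\xi))$ and $d_0(\phi'(\xi))$ at $\gamma(\xi)$ and $\gamma'(\xi)$. Hence
\[
 |d_0\circ\phi-d_0\circ\phi'|^2(\xi)\le C|\xi|^2\int_\R|\partial_3d(\xi,x_3)|^2\,dx_3 .
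\]
Integration over $|\xi|<r$ gives \eqref{eq:match}.
\end{proof}

\subsection{Perturbation of the anchoring}\label{ssec:destroy}

We work in a chart of the hemisphere, that is, with maps into $\R^2$. The next proposition is the core of the paper.

\begin{prop}\label{prop:destroy}
Let $p\in C_c^\infty(\R^3;\R^2)$ and $\eta>0$. There is a bounded map $p^*\in H^1(\Omega;\R^2)$ with $\|p^*-p\|_{H^1(\Omega)}<\eta$ which does not match.
\end{prop}

We need a small function that oscillates at every point of a given set of finite length. It is constructed in Appendix~\ref{app:osc}.

\begin{lem}\label{lem:osc}
Let $Z\subset\Gamma$ be compact with $\sH^1(Z)<\infty$, and let $\kappa>0$. There is $\psi\in H^1(\R^3;[0,1])$ with $\|\psi\|_{H^1}\le\kappa$, smooth outside $Z$ and zero near $\Gamma'$, such that
\[
 \limsup_{r\to0}\frac1{r^2}\int_{|\xi|<r}|\psi\circ\phi-s|^2\,d\xi>0
\]
for every $s\in\R$ and every regular $C^1$ parametrization $\phi$ of a piece of $\Gamma$ with $\phi(0)\in Z$.
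\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:destroy}]
\emph{Step 1: two dual grids.} In $\R^2$, set
\[
 \Lambda=\Z^2,\quad G=(\Z\times\R)\cup(\R\times\Z),\quad \Lambda'=\Lambda+(\tfrac12,\tfrac12),\quad G'=G+(\tfrac12,\tfrac12).
\]
Let $P:\R^2\setminus\Lambda'\to G$ project each square radially from its center:
\[
 P(y)=c+\frac{y-c}{2|y-c|_\infty}\qquad\text{if }c\in\Lambda',\ 0<|y-c|_\infty\le\tfrac12 .
\]
This map is locally Lipschitz, with $|P(y)-y|\le1$ and $|\nabla P(y)|\le C/\dist(y,\Lambda')$. Also, $P(y)\in G'$ if and only if $y\in G'$. Define $P':\R^2\setminus\Lambda\to G'$ in the same way.

For a crossing point $c\in G\cap G'$, let $t_c$ be a unit vector along the line of $G'$ through $c$. The field
\[
 \Theta(y)=\sum_{c\in G\cap G'}\bigl(\tfrac18-|y-c|\bigr)_+\,t_c
\]
is Lipschitz, satisfies $|\Theta|\le\frac18$, and does not vanish on $G\cap G'$. For $y\in G$ and $s\in[0,1]$,
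\begin{equation}\label{eq:Theta}
 \dist(y+s\Theta(y),\Lambda')\ge\tfrac38,\qquad\text{and}\qquad y+s\Theta(y)\in G'\ \Longrightarrow\ y\in G'.
\end{equation}
The first assertion holds because $\dist(G,\Lambda')=\frac12$. The second holds because $G'\cap B_{1/4}(c)$ is a single segment parallel to $t_c$.

\emph{Step 2: projection of the traces.} For $a\in(0,1)$ and $b\in[0,1]^2$, put $f=p/a+b$. By periodicity and Fubini's theorem, the mean over $b$ of
\begin{equation}\label{eq:avg}
 \int_\Gamma\dist(f,\Lambda')^{-3/2}\,d\sH^2+\int_{\Gamma'}\dist(f,\Lambda)^{-3/2}\,d\sH^2
\end{equation}
is a finite constant $C_0$ independent of $a$. For a.e.\ $b$, Sard's theorem shows that all points of $\Lambda'$ are regular values of $f|_\Gamma$ and all points of $\Lambda$ are regular values of $f|_{\Gamma'}$. For a.e.\ $b$, the coarea formula for the two components of $f$ shows that the compact set
\[
 Z=\Gamma\cap f^{-1}(G')
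\]
has finite length. For each $a$, fix $b$ with these properties for which \eqref{eq:avg} is at most $2C_0$.

Set $h=P\circ f$ on $\Gamma$ and $h'=P'\circ f$ on $\Gamma'$. Define $w_a=a(h-f)$ on $\Gamma$ and $w_a=a(h'-f)$ on $\Gamma'$. Then $|w_a|\le a$, and $w_a$ is locally Lipschitz outside finitely many points. On $\Gamma$ its tangential gradient satisfies
\[
 |\nabla w_a|\le C\|\nabla p\|_{L^\infty}/\dist(f,\Lambda'),
\]
and the analogous bound holds on $\Gamma'$. Thus $(w_a)$ is bounded in $W^{1,3/2}(\Gamma\cup\Gamma')$. On a compact surface, this space embeds compactly into $H^{1/2}$. Since $w_a\to0$ uniformly, it follows that $w_a\to0$ in $H^{1/2}(\Gamma\cup\Gamma')$ as $a\to0$.

For small $a$, extension and truncation therefore give a bounded $w\in H^1(\R^3;\R^2)$ with trace $w_a$ and $\|w\|_{H^1}<\eta/2$. We fix such an $a$. The map $\tilde f=f+w/a$ has the traces $h$ on $\Gamma$ and $h'$ on $\Gamma'$.

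\emph{Step 3: oscillation at the crossings.} Take $\psi$ from Lemma~\ref{lem:osc} for the set $Z$, and define
\[
 f^*=\tilde f+\psi\,\Theta(\tilde f),\qquad p^*=a(f^*-b)=p+w+a\psi\,\Theta(\tilde f).
\]
As $\kappa\to0$, we have $\psi\to0$ in $H^1$ with $0\le\psi\le1$. Hence $\psi\,\Theta(\tilde f)\to0$ in $H^1(\Omega)$, by dominated convergence for the term containing $\nabla\tilde f$. Choose $\kappa$ so small that $\|p^*-p\|_{H^1(\Omega)}<\eta$. The traces of $f^*$ are $h^*=h+\psi\,\Theta(h)$ on $\Gamma$ and $h'$ on $\Gamma'$.

\emph{Step 4: there is no match.} Suppose that $p^*$, and hence $f^*$, satisfies \eqref{eq:match}. Put $x=\phi(0)$ and $x'=\phi'(0)$. There are three cases.

Assume first that $f(x')\in\Lambda$. The differential $L$ of $f\circ\phi'$ at $0$ is invertible. For small $\xi$ in a narrow sector around $L^{-1}(1,1)$, the value $h'(\phi'(\xi))$ is within $\frac18$ of $f(x')+(\frac12,\frac12)\in\Lambda'$. By \eqref{eq:Theta}, $|h^*\circ\phi-h'\circ\phi'|\ge\frac14$ there. This contradicts \eqref{eq:match}.

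Assume next that $f(x)\in\Lambda'$. In the same way, $h\circ\phi$ is within $\frac18$ of a point of $\Lambda$ on a sector with vertex $0$. On this sector $\Theta(h\circ\phi)=0$, so $\dist(h^*\circ\phi,G')\ge\frac38$. Since $h'$ takes values in $G'$, this also contradicts \eqref{eq:match}.

In the remaining case, $h$ is continuous at $x$ and $h'$ is continuous at $x'$. With $y=h(x)\in G$ and $y'=h'(x')\in G'$, condition \eqref{eq:match} becomes
\begin{equation}\label{eq:last}
 \lim_{r\to0}\frac1{r^2}\int_{|\xi|<r}\bigl|y+(\psi\circ\phi)\,\Theta(y)-y'\bigr|^2\,d\xi=0 .
\end{equation}
Therefore $y'=y+s\Theta(y)$ for some $s\in[0,1]$. By \eqref{eq:Theta}, $y\in G\cap G'$, so that $x\in Z$ and $\Theta(y)\ne0$. The integrand in \eqref{eq:last} then equals $|\Theta(y)|^2|\psi\circ\phi-s|^2$. This contradicts Lemma~\ref{lem:osc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The map $\Pi(y)=(y,1)/\sqrt{1+|y|^2}$ from $\R^2$ to $\Sp$ is smooth with bounded derivative. Composition with $\Pi$ is thus continuous on $H^1(\Omega)$. For $d\in H^1(\Omega;\Sp)$ we have
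\[
 \Pi\Bigl(\frac{(d_1,d_2)}{d_3+s}\Bigr)=\frac{d+se_3}{|d+se_3|}\to d\quad\text{in }H^1(\Omega)\text{ as }s\downarrow0 .
\]
It follows that the maps $\Pi\circ p$ with $p\in C_c^\infty(\R^3;\R^2)$ are dense in $H^1(\Omega;\Sp)$. So are the maps $\Pi\circ p^*$ with $p^*$ from Proposition~\ref{prop:destroy}. These do not match, because $\Pi$ is bi-Lipschitz on bounded sets.

By Lemma~\ref{lem:match}, the set $\{\cB_{ij}=\infty\}$ is therefore dense. By Lemma~\ref{lem:lsc}, each set $\{\cB_{ij}>m\}$ is open. Baire's theorem in the complete metric space $H^1(\Omega;\Sp)$ shows that
\[
 \cG=\bigcap_{i<j}\ \bigcap_{m\in\mathbb N}\{\cB_{ij}>m\}
\]
is a dense $G_\delta$ set. Finally, disjoint essential ranges are compact and so have positive distance, which excludes \eqref{eq:match}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii), (iii) and Corollary~\ref{cor:BN}]
The set $\mathcal O=\{(u_0,d_0):M(u_0,d_0)<\cB(d_0)\}$ is open, since $M$ is continuous and $\cB$ is lower semicontinuous. It contains $\cH_0\times\cG$ and is thus dense. Corollary~\ref{cor:sep} gives (ii) and (iii).

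The proof of that corollary uses only the anchoring condition, the energy inequality and continuity of the rigid motion. The solution of \cite[Theorem 2.3]{BN} has these properties on $[0,T_{\rm col})$. Its distance from the wall is therefore at least $\delta$ on this interval, which forces $T_{\rm col}=\infty$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
We use the grazing mechanism of \cite{HT2}, with inertia in place of gravity. Let
\[
 \Omega=B_{10}\setminus\bigl(\overline{B_1(2e_1)}\cup\overline{B_1(-2e_1)}\bigr).
\]
The ball $B_1(ze_3)$ is compactly contained in $\Omega$ for $0<z\le1/3$, and it touches the wall at $\pm e_1$ when $z=0$. In the corresponding fluid region, put
\[
 \omega=(|x-2e_1|^2-1)(|x+2e_1|^2-1)(100-|x|^2),\qquad H=\omega+|x-ze_3|^2-1.
\]
Let $\chi_z=\theta(\omega/H)$ in the fluid and $\chi_z=1$ in the ball, where $\theta$ is smooth, $\theta=0$ on $[0,\frac13]$ and $\theta=1$ on $[\frac23,1]$. Choose a smooth odd function $\beta$ with $\beta=1$ near $1$, and set
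\[
 \Psi=x_1e_2-\nabla\bigl(x_2\beta(x_1)\bigr),\qquad \zeta_z=\curl(\chi_z\Psi).
\]
Then $\zeta_z\in\cD$ and $\zeta_z=e_3$ near the ball.

At fluid points $x=(\pm1+s,\xi)$ near $\pm e_1$ we have $\Psi=se_2$ and $|s|\le C(|\xi|^2+z^2)\le CH$. Elsewhere in the fluid, $H\ge c>0$. Derivatives of $\chi_z$ of order $m\le2$ in $(x,z)$ are bounded by $CH^{-m}$. Hence $|\zeta_z|\le C$ and $|\nabla\zeta_z|+|\partial_z\zeta_z|\le C/H$. Integrating first in $s$ gives
\begin{equation}\label{eq:zeta}
 \|\nabla\zeta_z\|^2+\|\partial_z\zeta_z\|^2\le C|\log z|,\qquad \|\nabla\zeta_z\|_{L^{3/2}}\le C .
\end{equation}
By dominated convergence, $\|\zeta_z\|$ has a limit as $z\to0$.

Take $S^1=B_1(z_0e_3)$ and $u_0=-V\zeta_{z_0}$, with $V,z_0>0$ to be chosen. These data are symmetric under the reflections in $\{x_1=0\}$ and $\{x_2=0\}$. Choose the spaces $\cV_k$ invariant under both reflections. By uniqueness in Proposition~\ref{prop:gal}, the approximate solutions are symmetric and have $d_k\equiv e_3$. In the limit, $d\equiv e_3$ and the ball translates, with center $z(t)e_3$.

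The energy inequality gives $\|u(t)\|\le V\|\zeta_{z_0}\|$ and $|\dot z|^2+\int_0^\infty\|\nabla u\|^2\le CV^2$. While $0<z<1/3$, we may use $\zeta_{z(t)}$ in \eqref{eq:mom}, after mollifying $z$ and cutting off in time. For a.e.\ such $t$,
\[
 (u(t),\zeta_{z(t)})+V\|\zeta_{z_0}\|^2=\int_0^t\Bigl[\dot z\,(u,\partial_z\zeta_z)+\int_\Omega(u\otimes u-2\bD u):\bD\zeta_z\Bigr].
\]
Put $\ell(t)=\int_0^t|\log z|$. If $\ell(t)\le1$, then \eqref{eq:zeta} and the embedding $\cV\subset L^6$ bound the right-hand side by $CV(V+\sqrt{\ell(t)})$. Consequently,
\[
 |B_1|\,|\dot z+V|^2\le\|u+V\zeta_z\|^2\le V^2\Bigl(\|\zeta_z\|^2-\|\zeta_{z_0}\|^2+CV+C\sqrt\ell\Bigr).
\]
We can thus fix small $V,z_1,\ell_1>0$, independent of $z_0<z_1$, such that $\dot z\le-V/2$ a.e.\ as long as $0<z<z_1$ and $\ell<\ell_1$. During this time $z\le z_0$ and $\ell\le\frac2V\int_0^{z_0}|\log s|\,ds$, which is less than $\ell_1$ for small $z_0$. Hence $z$ reaches $0$ no later than $t=2z_0/V$.
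\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii) and (iii)]
Suppose that $R^1\overline{S^1}$ meets $\partial\Omega$ in a single point $x$, near which the fluid lies between two graphs at vertical distance $H(\xi)$. Extend $d_0$ to $\R^3$, and put
\[
 m=d_0\circ(R^1)^{-1}-d_0,\qquad \chi=\frac{\dist(\cdot,\partial\Omega)}{\dist(\cdot,\partial\Omega)+\dist(\cdot,R^1S^1)} .
\]
Then $|\nabla\chi|\le C/H$ in the fluid near $x$, and $\nabla\chi$ is bounded elsewhere. If $|m||\nabla\chi|\in L^2(\Omega)$, then $d_0+\chi m$ belongs to $H^1(\Omega)$ and has the required anchoring. Composing it with a Lipschitz retraction of $\R^3$ onto $\Sp$ shows that $\cB(d_0)<\infty$.

For (ii), take a convex $C^{1,\alpha}$ body with a tip of the form $x_3>|\xi|^{1+\alpha}$, and let the tip touch a large sphere from inside. Then $H\ge c|\xi|^{1+\alpha}$, so $\int|\nabla\chi|^2\le C+C\int H^{-1}d\xi<\infty$. With a bounded extension of $d_0$, this proves (ii).

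For (iii), let $\bar d:\R^3\to\Sp$ be smooth, with first two components $(x_1,x_2)$ where $|x_1|,|x_2|\le\frac14$. Let $d_0=\bar d+w$, with $w$ extended so that $\|w\|_{W^{1,q}(\R^3)}$ is small. We may assume $q<\infty$. By Vitali's lemma, the set
\[
 E=\Bigl\{x:\ \sup_{0<r\le1}\frac1r\int_{B_r(x)}\bigl(|w|^q+|\nabla w|^q\bigr)>\lambda^q\Bigr\}
\]
is covered by balls whose radii sum to at most $C\lambda^{-q}\|w\|^q_{W^{1,q}}$. Poincar\'e's inequality shows that all points outside $E$ are Lebesgue points of $w$, that $|w|\le C\lambda$ there, and that $w|_{\R^3\setminus E}$ is H\"older continuous with exponent $1-2/q$.

Fix $\lambda$ so that $C\lambda\le\frac1{16}$. If $w$ is small enough, there is $s$ with $|s|<\frac1{16}$ such that the planes $\{x_1=s\}$ and $\{x_2=s\}$ miss $E$. Consider the arcs
\[
 \partial\Omega\cap\{x_2=s,\ |x_1|\le\tfrac14,\ x_3>0\},\qquad \partial S^1\cap\{x_1=s,\ |x_2|\le\tfrac14,\ x_3>0\}.
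\]
The first two components of $d_0$ map them to curves within $\frac1{16}$ of two crossing segments. By the Poincar\'e--Miranda theorem, these curves meet. Since a vector in $\Sp$ is determined by its first two components, there are $x\in\partial\Omega\setminus E$ and $x'\in\partial S^1\setminus E$ with $d_0(x)=d_0(x')$.

Choose $R\in\cQ$ with $R^1x'=x$, so that $H\simeq|\xi|^2$. The map $m$ has Lebesgue value $0$ at $x$ and satisfies $\int_{B_r(x)}|\nabla m|^q\le Cr$. The Poincar\'e and trace inequalities give $r^{-2}\int_{\partial\Omega\cap B_r(x)}|m|^2\le Cr^{2-4/q}$. Integrating along vertical segments and summing over dyadic annuli, we conclude that
\[
 \int_\Omega|m|^2|\nabla\chi|^2\le C\int_{\partial\Omega}\frac{|m(y)|^2}{|y-x|^2}\,d\sH^2(y)+C\|m\|_{H^1(\Omega)}^2<\infty.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{The Lagrangian director equation}\label{app:dir}

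\begin{proof}[Proof of Lemma~\ref{lem:dir}]
The matrix $\bA$ is symmetric, uniformly elliptic and $C^1$ in time. The nonlinearity $-\nabla W_k$ is bounded and Lipschitz. Let $\hd_m$ be Galerkin solutions in $d_0+H_0^1(\cF_0)$ with $\hd_m(0)=d_0$. Testing with $\partial_t\hd_m$ gives
\begin{equation}\label{eq:A1}
 \frac d{dt}\int_{\cF_0}\Bigl[\frac12\bA\nabla\hd_m:\nabla\hd_m+W_k(\hd_m)\Bigr]+\int_{\cF_0}|\partial_t\hd_m|^2=\frac12\int_{\cF_0}\dot\bA\nabla\hd_m:\nabla\hd_m .
\end{equation}
Gr\"onwall's lemma bounds $\hd_m$ in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. The embedding $H_0^1(\cF_0)\subset L^2(\cF_0)$ is compact for every bounded open set. Thus a subsequence converges in $C([0,T];L^2)$ to a solution $\hd$.

Testing the two equations with $\hd_m-d_0$ and $\hd-d_0$ shows that $\iint\bA\nabla\hd_m:\nabla\hd_m\to\iint\bA\nabla\hd:\nabla\hd$. Hence $\nabla\hd_m\to\nabla\hd$ strongly in $L^2((0,T)\times\cF_0)$. We integrate \eqref{eq:A1} and pass to the limit, using lower semicontinuity on the left. Since $W_k(d_0)=0$ and
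\[
 \dot\bA=-2(\nabla X_t)^{-1}\bigl((\bD u)\circ X_t\bigr)(\nabla X_t)^{-\top},
\]
the result is \eqref{eq:direnergy}.

For a unit vector $e$, the function $(\hd\cdot e-1)_+$ belongs to $H_0^1(\cF_0)$, and the nonlinearity vanishes where it is positive. Testing with $(\hd\cdot e-1)_+e$ gives $\hd\cdot e\le1$, so $|\hd|\le1$. Testing the third component with its negative part and using Gr\"onwall's lemma gives $\hd_3\ge0$.

For two velocities in a bounded set, we have $\|\bA-\bA'\|_{L^\infty}\le C\sup_t\|u-u'\|$. Test the difference of the two equations with $\hd-\hd'$ and apply Gr\"onwall's lemma. This proves the Lipschitz estimate and, in particular, uniqueness.
\end{proof}

\subsection{An interpolation inequality for the velocity}\label{app:interp}

\begin{proof}[Proof of Lemma~\ref{lem:interp}]
Let the compact sets $K_J$ exhaust $\cS(R)$. Every compact subset of $\cF(R)$ lies in a rational subset of $\cF(R)$. So there is a sequence $(v_j)\subset\cV_\infty$, supported in $\cF(R)$, which is $L^2$-dense among the elements of $\cD$ supported in $\cF(R)$. If the lemma fails, there are $w_J\in\cV$ with
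\[
 \|w_J\|=1,\qquad \eta\|\nabla w_J\|^2+J\|\bD w_J\|^2_{L^2(K_J)}+J\sum_{j\le J}(w_J,v_j)^2\le1 .
\]
A subsequence converges weakly in $\cV$ to some $w$ with $\|w\|=1$. This field is rigid in each body and curl-free in $\cF(R)$. Therefore $\curl w=\sum_ic_i\mathbf 1_{R^iS^i}$ in $\R^3$, with constants $c_i\in\R^3$. Taking the divergence gives
\begin{equation}\label{eq:A2}
 \sum_{i=1}^Nc_i\cdot\nabla\mathbf 1_{R^iS^i}=0 .
\end{equation}

Suppose that $c_i\ne c_j$. Then the rigid fields of the two bodies are different, so they agree at most on a line. They do agree at each Lebesgue point of $w$ in $R^i\Gamma_i\cap R^j\Gamma_j$, because a Lipschitz domain has positive lower density at its boundary points. Since $\sH^2$-a.e.\ point is a Lebesgue point of $w\in H^1(\R^3)$, see \cite[Sections 4.7 and 4.8]{EG}, it follows that $\sH^2(R^i\Gamma_i\cap R^j\Gamma_j)=0$.

Terms of \eqref{eq:A2} with different coefficients are thus mutually singular measures. If $U$ is the union of all bodies with a given coefficient $c$, then $c\cdot\nabla\mathbf 1_U=0$. As $U$ is bounded and has positive measure, $c=0$. Hence $\|\nabla w\|=\|\curl w\|=0$, which contradicts $\|w\|=1$.
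\end{proof}

\subsection{Oscillation on a set of finite length}\label{app:osc}

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
If $Z=\emptyset$, take $\psi=0$. Otherwise, $Z$ has zero area, and it has zero $H^1$-capacity in $\R^3$ because its length is finite \cite[Section 4.7]{EG}. Let $Z_r$ be its open $r$-neighborhood. We choose inductively $\chi_m\in C_c^\infty(\R^3\setminus\Gamma';[0,1])$ and $r_m\in(0,1/m)$ such that
\begin{gather*}
 \|\chi_m\|_{H^1}\le2^{-m}\kappa,\qquad \chi_m=1\text{ on }Z_{r_m},\\
 \supp\chi_{m+1}\subset Z_{r_m},\qquad \sH^2(\Gamma\cap\supp\chi_{m+1})\le r_m^2/m .
\end{gather*}
Set $\psi=\sum_{m\ge1}(-1)^{m+1}\chi_m$. The sum converges in $H^1$ and is locally finite outside $Z$. Since $\chi_{m+1}\le\chi_m$, we have $0\le\psi\le1$. On $Z_{r_m}\setminus\supp\chi_{m+1}$, the function $\psi$ equals $1$ for odd $m$ and $0$ for even $m$.

A parametrization $\phi$ with $\phi(0)\in Z$ is bi-Lipschitz near $0$, say with constant $L$. On the disc $|\xi|<r_m/L$, the function $\psi\circ\phi$ takes the value just described outside a set of relative area $O(1/m)$. The means of $|\psi\circ\phi-s|^2$ over these discs therefore tend to $(1-s)^2$ along odd $m$ and to $s^2$ along even $m$. At least one of these numbers is positive.
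\end{proof}

\end{document}
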